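# Stable Reconstructions of Extended Einstein-Aether Gravity from Barrow Agegraphic and New Barrow Agegraphic Dark Energy: A Sharp Threshold and All-Time Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Einstein-Aether gravity has been reconstructed from Barrow Agegraphic Dark Energy (BADE) and its conformal-time variant (NBADE) under a power-law assumption on the scale factor, with only partial stability reported. We give reconstructions that are exact and linearly stable. They use one new operator, $b(\theta)D_\mu\theta D^\mu\theta$, where $\theta$ is the expansion of the aether, and no new field. For every flat history with $H>0$ and $\dot H<0$, we derive the reduced Hamiltonian of scalar perturbations at all wavelengths, including matter and metric back-reaction. The sharp threshold for freedom from ghosts is $b_c=8\pi G(\rho_{DE}+p_{DE})/(9\dot H^2)$. The choice $b=-2/(9\dot H)$ always exceeds it, whether the dark energy is quintessence-like, phantom, or crosses between the two. Gravitational waves propagate as in general relativity. For dust universes with a future event horizon, including BADE with $0<\Delta\le1$ and NBADE with $0\le\Delta\le1$, we prove that linear perturbations stay bounded for all future time. The bound is uniform in the wavenumber and as the aether's acceleration coupling tends to zero.

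## 1. Introduction

Supernova distances established that the expansion of the universe is accelerating [1], and recent baryon acoustic oscillation data have renewed interest in an evolving dark energy [2]. Such behaviour can be modelled by prescribing a dark energy density or by modifying the gravitational action.

Agegraphic models take the first route and tie the density to the age of the universe or to its conformal age [3]. Barrow's deformation of horizon entropy [4] turns them into the BADE and NBADE models of Sharma, Varshney and Dubey [5], which have since been confronted with data [6]. Einstein-Aether gravity takes the second route and adds a unit timelike vector field [7]. Its generalized form contains a free function $F(K)$ [8].

Reconstruction connects the two routes by choosing $F$ to supply a given density [9]. Chakraborty, Mukhopadhyay, Kotal and Debnath [10] carried this out for BADE and NBADE and fitted the resulting models to observations. They assumed a power-law scale factor, which does not solve the agegraphic Friedmann equations (Sect. 4). They assessed stability through $dp_{DE}/d\rho_{DE}$ and found it to hold only during part of the evolution. As we shall see, removing the power-law assumption is not enough: with luminal gravitational waves, the propagating scalar of the reconstructed $F(K)$ theory is a ghost.

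We show that one additional operator removes this obstruction. The results are:

- An exact reconstruction of every flat history with decreasing $H$ (Theorem 1).
- A sharp threshold on the new coupling for stability at all wavelengths, with any number of fluids, and an explicit coupling that always exceeds it (Theorem 2).
- A uniform bound on linear perturbations over the infinite future (Theorem 3).

Several ingredients are known. Solving for $F$ along a prescribed history is the designer method of Refs. [11]. Cosmological perturbations of two-derivative aether and Hořava models are treated in [8, 11, 12], and the ghost in question is that of Hořava gravity with kinetic parameter between $1/3$ and $1$ [13]. An aether Lagrangian depending on $\theta$ alone is equivalent to a cuscuton [14]. Cuscuton and VCDM models [15] reproduce general histories while having no propagating scalar, whereas our aether does propagate.

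The operator we add is one of the mixed-derivative terms studied as ultraviolet corrections to Hořava gravity [16]. The idea of stabilizing perturbations with an operator that leaves the background unchanged appears in [17], and the canonical exchange between a long-wavelength ghost and a Jeans term appears in [18]. To our knowledge, the threshold, the reduced Hamiltonian and the uniform bounds obtained here are new.

Section 2 fixes notation and Sect. 3 presents the action. Section 4 reconstructs it from BADE and NBADE. Section 5 derives the perturbation equations, Sect. 6 proves the stability results, and Sect. 7 concludes.

## 2. Review of the Background Parameters

We set $8\pi G=1$ and use signature $(-,+,+,+)$. The background is a flat FRW metric with scale factor $a$ and $H=\dot a/a$. Matter consists of one or more separately conserved fluids with $\rho_I>0$ and $p_I=c_I^2\rho_I$, where the $c_I^2\ge0$ are constants. Write

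$$
h_I=\rho_I+p_I,\qquad \rho_m=\sum_I\rho_I,\qquad h_m=\sum_I h_I .
$$

A *history* is such a background, smooth on an open time interval, with $H>0$ and $\dot H<0$. Its total enthalpy $h$, dark energy density $\rho_A$ and dark energy enthalpy $h_A$ are

$$
h=-2\dot H>0,\qquad \rho_A=3H^2-\rho_m,\qquad h_A=h-h_m=-\frac{\dot\rho_A}{3H}. \tag{1}
$$

The equation of state is $\omega_{DE}=-1+h_A/\rho_A$ and the deceleration parameter is $q=-1-\dot H/H^2$. No sign is imposed on $h_A$, so phantom crossing is allowed.

The aether is not a barotropic fluid, so $dp_{DE}/d\rho_{DE}$ does not give its propagation speed. We determine stability from the perturbation equations themselves.

## 3. An Overview of the Extended Einstein-Aether Action

For the aether $A^\mu$, define

$$
\theta=\nabla_\mu A^\mu,\qquad B_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu,\qquad D_\mu\theta=(\delta_\mu^\nu+A_\mu A^\nu)\nabla_\nu\theta .
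$$

We consider

$$
S=\frac12\int d^4x\sqrt{-g}\left[R+f(\theta)-\frac{\alpha}{2}B_{\mu\nu}B^{\mu\nu}-b(\theta)D_\mu\theta D^\mu\theta+\xi(A_\mu A^\mu+1)\right]+S_m . \tag{2}
$$

Here $\xi$ is a Lagrange multiplier, $b\ge0$, and $0<\alpha\le1$ is constant. In the notation of [8, 10], $f(\theta)=M^2F(K)$ with $K=\beta\theta^2/(3M^2)$ and $\beta>0$.

The $\alpha$ term is a standard Einstein-Aether term. In the two-derivative theory, preferred-frame tests require $\alpha$ to be of order $10^{-5}$ or smaller [19]. We therefore seek estimates that are uniform as $\alpha\to0$.

The action of [10] has luminal gravitational waves, as GW170817 requires [20], when its couplings obey $c_3=-c_1$. In that case $M^2K=c_2\theta^2+\frac12c_1B_{\mu\nu}B^{\mu\nu}$. To quadratic order about FRW it coincides with (2) for

$$
b=0,\qquad \alpha=\alpha(\theta)=-c_1F_K . \tag{3}
$$

The derivations in this section and in Sect. 5 also hold for a nonzero function $\alpha(\theta)$.

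The aether in (2) may be unrestricted, as in [10], or required to be hypersurface orthogonal. Scalar perturbations have no twist at first order, so both versions have the same scalar quadratic action. We derive it from the orthogonal version and treat vector modes in Sect. 6.

Use the slices orthogonal to $A^\mu$, with lapse $N$, shift $N^i$ and metric $\gamma_{ij}$. Then

$$
\theta=N^{-1}\left(\partial_t\ln\sqrt\gamma-D_iN^i\right),\qquad -\tfrac12B_{\mu\nu}B^{\mu\nu}=\mathsf a_i\mathsf a^i,\qquad \mathsf a_i=D_i\ln N .
$$

In the field equations we omit terms quadratic in perturbations. The variational derivative of the aether Lagrangian with respect to $\theta$ is $\varphi/2$, where

$$
\varphi=f_\theta+2D_i(bD^i\theta).
$$

Varying $N$, $N^i$ and $\gamma_{ij}$ gives, respectively, the energy density, momentum density and pressure:

$$
\rho_A=\tfrac12(\theta\varphi-f)+D_i(\alpha\mathsf a^i),\qquad
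\mathcal J_i=\tfrac12D_i\varphi,\qquad
p_A=\tfrac12\left(f-\theta\varphi-A^\mu\nabla_\mu\varphi\right). \tag{4}
$$

There is no anisotropic stress at this order. By diffeomorphism invariance, the aether equation is the conservation law $A^\mu\nabla_\mu\rho_A+\theta(\rho_A+p_A)+D_i\mathcal J^i=0$. Inserting (4) gives

$$
(\varphi-f_\theta)A^\mu\nabla_\mu\theta+D_iD^i\varphi+2(A^\mu\nabla_\mu+\theta)D_i(\alpha\mathsf a^i)=0 . \tag{5}
$$

On the background, $\theta=3H$ and $\dot\theta=-3h/2$. Equation (5) holds identically, and (4) reduces to

$$
\rho_A=\tfrac12(\theta f_\theta-f),\qquad h_A=-\tfrac12\frac{df_\theta}{dt},\qquad f_{\theta\theta}=\frac{4h_A}{3h}. \tag{6}
$$

**Theorem 1.** *Given a history, express $\rho_A$ and $h$ as functions of $\theta=3H$. The history solves the theory (2) if and only if, on its range of $\theta$,*

$$
f(\theta)=2\theta\int^\theta\frac{\rho_A(x)}{x^2}\,dx , \tag{7}
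$$

*for any $\alpha$ and $b$. Up to a time translation, it is the only expanding flat solution in that range with the same $\rho_m(a)$.*

*Proof.* The map $t\mapsto\theta$ is invertible because $\dot H<0$. The Friedmann equation and (6) give $\theta^2(f/\theta)_\theta=2\rho_A$, which is (7). The second Friedmann equation follows from conservation, since $H\ne0$.

For uniqueness, any flat solution satisfies $\theta^2/3-\rho_A(\theta)=\rho_m(a)$. The left side is strictly increasing in $\theta$, because $\rho_m$ and $\theta$ both decrease along the given history. Hence $a$ determines $H$. ∎

The background leaves $b$ free. Our choice is

$$
\boxed{\,b(\theta)=\frac{4}{9h}=-\frac{2}{9\dot H}\,} \tag{8}
$$

## 4. Barrow Agegraphic Dark Energy

The two models [5] have

$$
\rho_A=CL^{\Delta-2},\qquad L=\int_0^a\frac{dx}{x^{1+\nu}H(x)},\qquad C>0. \tag{9}
$$

For BADE, $\nu=0$, $L=T$ is the age, and we take $0<\Delta\le1$. For NBADE, $\nu=1$, $L=\eta$ is the conformal age, and $0\le\Delta\le1$. Matter is dust, with or without radiation.

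A power-law scale factor solves neither model. It would make $3H^2\propto t^{-2}$ a sum of powers of $t$ with positive coefficients, forcing $\rho_A\propto t^{-2}$. But (9) decays more slowly throughout these ranges.

**Lemma.** *Each model has a solution that starts at $a=0$ and exists for all $t>0$. It is a history with $h_A>0$, and $\int_{t_1}^\infty dt/a<\infty$ for every $t_1>0$.*

*Proof.* The Friedmann equation turns (9) into the fixed-point problem

$$
L(a)=\sqrt3\int_0^a x^{-1-\nu}\left[\rho_m(x)+CL(x)^{\Delta-2}\right]^{-1/2}dx ,
$$

whose right side is increasing in $L$. Let $L_+$ be its value for $C=0$. As $a\to0$, $L_+$ is comparable to $a^{-\nu}\rho_m^{-1/2}$. Therefore $L_+^{\Delta-2}/\rho_m$ is comparable to $a^{2\nu}L_+^\Delta$, which tends to zero.

On a short initial interval the map thus preserves $L_+/2\le L\le L_+$, and monotone iteration gives a solution. It continues to all $a$ because $0<dL/da\le dL_+/da$. Both densities strictly decrease, so $h_A>0$ and $\dot H<0$. The latter also gives $t\to\infty$ as $a\to\infty$.

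For BADE, $H\ge\sqrt{C/3}\,t^{\Delta/2-1}$. Hence $a$ grows at least exponentially in $t^{\Delta/2}$, and $\int dt/a$ converges. For NBADE, $-d(a^{-1})/d\eta=H\ge\sqrt{C/3}\,\eta^{\Delta/2-1}$. The right side is not integrable at infinity, whereas $a^{-1}>0$, so $\eta$ is bounded. ∎

Since $0<h_A<-2\dot H$, we can write (7) as

$$
f=6H\int_t^\infty h_A\,dt'-2\rho_A+\text{const}\cdot\theta,\qquad 0<\int_t^\infty h_A\,dt'<2H. \tag{10}
$$

### 4.1 Reconstruction from BADE

Here $h_A=(2-\Delta)CT^{\Delta-3}/(3H)$. With $K=3\beta H(T)^2/M^2$, Eqs. (8) and (10) give

$$
\boxed{
\begin{aligned}
F&=\frac{2C}{M^2}\left[(2-\Delta)H(T)\int_T^\infty\frac{x^{\Delta-3}}{H(x)}\,dx-T^{\Delta-2}\right]+C_1\sqrt K,\\
b&=\frac49\left[h_m+\frac{(2-\Delta)CT^{\Delta-3}}{3H}\right]^{-1}.
\end{aligned}} \tag{11}
$$

Formally inserting $H\propto1/T$ returns the function of [10], with its pole at $\Delta=1$. The exact expression has no such pole.

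### 4.2 Reconstruction from NBADE

Let $\eta_\infty$ be the final conformal time. With $K=3\beta H(\eta)^2/M^2$,

$$
\boxed{
\begin{aligned}
F&=\frac{2C}{M^2}\left[(2-\Delta)H(\eta)\int_\eta^{\eta_\infty}\frac{x^{\Delta-3}}{H(x)}\,dx-\eta^{\Delta-2}\right]+C_2\sqrt K,\\
b&=\frac49\left[h_m+\frac{(2-\Delta)C\eta^{\Delta-3}}{3aH}\right]^{-1}.
\end{aligned}} \tag{12}
$$

In the action (2), the $\sqrt K$ terms are total derivatives.

## 5. Methodology

We work with real Fourier amplitudes of comoving wavenumber $k>0$ and make no quasi-static or sub-horizon approximation. Put $\kappa=k/a$ and

$$
\begin{gathered}
P=\kappa^2+\tfrac32h,\qquad Q=\kappa^2+\tfrac32h_m,\qquad \lambda=b\kappa^2-\frac{2h_A}{3h},\qquad b_c=\frac{4h_A}{9h^2},\\
s=1+\tfrac32\lambda=\frac{h_m}{h}+\tfrac32b\kappa^2,\qquad
\mu=\lambda+\tfrac32bh=b\kappa^2+\tfrac32h(b-b_c).
\end{gathered} \tag{13}
$$

Note that $s>0$. Direct multiplication gives

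$$
Ps=Q+\tfrac32\kappa^2\mu . \tag{14}
$$

### 5.1 Linear Equations

There is no anisotropic stress, so in Newtonian gauge

$$
ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2 .
$$

Write $A_i=-\partial_i\chi$, and let $-\partial_iu_I$ be the spatial covariant velocity of fluid $I$. Define

$$
v_I=u_I-\chi,\qquad \bar u=\frac1{h_m}\sum_Ih_Iu_I,\qquad \bar v=\bar u-\chi .
$$

On the aether slices $t+\chi=\text{const}$, the perturbations of the lapse, spatial scale and expansion are

$$
n=\Phi-\dot\chi,\qquad \zeta=-\Phi-H\chi,\qquad \vartheta=P\chi-3(\dot\Phi+H\Phi). \tag{15}
$$

The same formulas hold on the comoving slices of fluid $I$, with $u_I$ in place of $\chi$. The expansion perturbation of that fluid is therefore $\vartheta+Pv_I$.

By (6), $\delta\varphi=(f_{\theta\theta}-2b\kappa^2)\vartheta=-2\lambda\vartheta$. Equations (4) and (5) then give

$$
\delta\rho_A=-3H\lambda\vartheta-\alpha\kappa^2n,\qquad
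\mathcal J_i=-\partial_i(\lambda\vartheta),\qquad
\frac{d}{dt}(\alpha an)=a\mu\vartheta . \tag{16}
$$

Let $\pi_I$ be $a^3$ times the density perturbation of fluid $I$ on its own comoving slices. Set

$$
\Pi=\sum_I\pi_I,\qquad \pi_\chi=-\alpha ak^2n .
$$

The aether contributes $\delta\rho_A+3H\lambda\vartheta=\pi_\chi/a^3$ to the comoving density. The momentum constraint and the Poisson equation are thus

$$
2(\dot\Phi+H\Phi)=h_m\bar u+h_A\chi+\lambda\vartheta,\qquad -2ak^2\Phi=\Pi+\pi_\chi . \tag{17}
$$

Eliminate $\dot\Phi+H\Phi$ between (15) and (17), and then use (14). This yields

$$
s\vartheta=\kappa^2\chi-\tfrac32h_m\bar v,\qquad
\vartheta+P\bar v=\frac{\kappa^2}{s}\left(\bar u+\tfrac32\mu\bar v\right). \tag{18}
$$

The Euler and continuity equations on the comoving slices, together with (15) and (16), become

$$
\begin{aligned}
\dot u_I&=\Phi+\frac{c_I^2\pi_I}{a^3h_I},&\qquad \dot\pi_I&=-a^3h_I(\vartheta+Pv_I),\\
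\dot\chi&=\Phi+\frac{\pi_\chi}{\alpha ak^2},&\qquad \dot\pi_\chi&=-ak^2\mu\vartheta .
\end{aligned} \tag{19}
$$

The system is closed, since the Poisson equation fixes $\Phi$ and (18) fixes $\vartheta$.

Conversely, differentiating the Poisson equation and using (14), (18) and (19) recovers the last relation in (15), and hence the momentum constraint. The remaining Einstein equation follows from the Bianchi identity.

### 5.2 Reduced Hamiltonian

The sign of the energy is fixed by the symplectic form of the action. On the aether slices choose $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$. The momentum conjugate to $\zeta$ is $\sqrt\gamma(-2\theta+\frac32\varphi)$. Its perturbation is $-2a^3s\vartheta$ plus a multiple of $\zeta$.

For each fluid, the velocity potential is conjugate to the particle number per coordinate volume. The momentum conjugate to $v_I$ is therefore $\pi_I+3a^3h_I\zeta$ plus a multiple of $v_I$. Using (18), and then (15) and (17), the symplectic form is

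$$
\begin{aligned}
\sum_Id\pi_I\wedge dv_I+a^3d\zeta\wedge d(3h_m\bar v+2s\vartheta)
&=\sum_Id\pi_I\wedge dv_I+2ak^2\,d\zeta\wedge d\chi\\
&=\sum_Id\pi_I\wedge du_I+d\pi_\chi\wedge d\chi .
\end{aligned}
$$

Thus $(u_I,\pi_I)$ and $(\chi,\pi_\chi)$ are canonical pairs. Differentiation, with the help of (18), shows that (19) are Hamilton's equations for $\mathcal H=U+V$, where

$$
\boxed{
\begin{aligned}
U&=\frac{2-\alpha}{4\alpha ak^2}\left(\pi_\chi-\frac{\alpha\Pi}{2-\alpha}\right)^2+\sum_I\frac{c_I^2\pi_I^2}{2a^3h_I}-\frac{\Pi^2}{2(2-\alpha)ak^2},\\
V&=\frac{a^3}{2}\left[P\sum_Ih_I(u_I-\bar u)^2+\frac{\kappa^2h_m}{s}\bar u^2+\frac{\kappa^2\mu}{s}\left(\kappa^2\chi^2+\tfrac32h_m\bar v^2\right)\right].
\end{aligned}} \tag{20}
$$

The last term of $U$ is the Newtonian self-energy of matter, with $G_N=G/(1-\alpha/2)$. It is also present in general relativity, where it produces the usual Jeans growth. The other terms of $U$ are nonnegative.

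Write $V=\frac12\mathbf x^TW\mathbf x$ with $\mathbf x=(u_I,\chi)$, and take the densities $\boldsymbol\pi=(\pi_I,\pi_\chi)$ as coordinates. Eliminating $\mathbf x$ from $-\mathbf x\cdot\dot{\boldsymbol\pi}-\mathcal H$ gives

$$
\mathcal L=\tfrac12\dot{\boldsymbol\pi}^TW^{-1}\dot{\boldsymbol\pi}-U(\boldsymbol\pi). \tag{21}
$$

We call a wavenumber *ghost-free* when this kinetic matrix is positive definite, that is, when $V$ is positive definite. The Newtonian self-energy is then the only negative term in $\mathcal H$.

## 6. Results and Discussion

Below, $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds whose constants are independent of $k$, of $\alpha\in(0,1]$ and of the solution.

**The Stability Threshold:** In a fixed unit of length, define

$$
E=\mathcal H+\frac{\Pi^2}{ak^2}+\sum_I\frac{\pi_I^2}{1+k^2}.
$$

**Theorem 2.** *Consider any history, with $f$ given by (7) and a smooth $b\ge0$.*

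*(i) At a given time, all $k>0$ are ghost-free if and only if $b\ge b_c$ and $(b,b_c)\neq(0,0)$.*

*(ii) If $b>\max(0,b_c)$ on a compact interval, then $E$ is positive definite there, and $E(t)\lesssim E(t')$ for any two times in the interval.*

*(iii) If $b<b_c$ at some time, there are a fixed $k$, a fixed interval and a constant $c>0$ such that, for all small $\alpha$, some solution is amplified by at least $e^{c/\sqrt\alpha}$.*

*The choice (8) satisfies $b>\max(0,b_c)$ throughout every history.*

*Proof.* (i) If $\mu>0$, Eq. (20) shows that $V$ is positive definite. If $\mu\le0$, setting all $u_I=0$ gives $V=a^3\kappa^2\mu Q\chi^2/(2s)\le0$. By (13), $\mu>0$ for all $k>0$ exactly under the stated condition.

(ii) Each of $P$, $s$ and $\mu$ has the form $x_1(t)k^2+x_2(t)$ with $x_1,x_2$ smooth and positive. Each is therefore comparable to $1+k^2$ and has a uniformly bounded logarithmic time derivative. Hence

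$$
V\asymp(1+k^2)\sum_I(u_I-\bar u)^2+\frac{k^2\bar u^2}{1+k^2}+k^4\chi^2+k^2\bar v^2 .
$$

Since $1/[2(2-\alpha)]\le\frac12$, we also have

$$
E\asymp V+\frac{\pi_\chi^2/\alpha+\Pi^2}{k^2}+\sum_I\left(c_I^2+\frac1{1+k^2}\right)\pi_I^2 .
$$

At fixed $u_I$, the time derivative of $\bar u$ is $\sum_I(u_I-\bar u)\,d(h_I/h_m)/dt$. Together with the bounds on the coefficients, this gives $|d\mathcal H/dt|=|\partial_t\mathcal H|\lesssim E$.

Equations (18) and (19) give $|\dot\Pi|\lesssim k\sqrt V$ and $|\dot\pi_I|\lesssim\sqrt{(1+k^2)V}$. Thus $|\dot E|\lesssim E$, and Grönwall's inequality proves the claim.

(iii) Choose a small $k$ and a compact interval on which $\mu<0$. Put

$$
\Gamma=\sqrt{-\mu Q/s},\qquad y=\sqrt\alpha\,n,\qquad z=\mu\vartheta/\Gamma,\qquad X=(y,z,u_I,\pi_I).
$$

We measure amplitudes by $|X|$, which weights $\pi_\chi$ by $\alpha^{-1/2}$ as in (ii). Since $s\vartheta=Q\chi-\frac32h_m\bar u$, Eqs. (19) give, uniformly in $\alpha$,

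$$
\dot y=\frac{\Gamma z}{\sqrt\alpha}+O(|X|),\qquad \dot z=\frac{\Gamma y}{\sqrt\alpha}+O(|X|),\qquad \dot u_I,\ \dot\pi_I=O(|X|).
$$

Let $\Theta=2yz-\sum_I(u_I^2+\pi_I^2)$. While $\Theta>0$, we have $|X|^2\le2(y^2+z^2)$ and $\Theta\le y^2+z^2$. For small $\alpha$ it follows that

$$
\dot\Theta\ge2\left(\Gamma/\sqrt\alpha-c_0\right)\Theta ,
$$

with $c_0$ independent of $\alpha$. Start with $y=z\ne0$ and $u_I=\pi_I=0$, so that initially $\Theta=|X|^2$. Then $\Theta$ stays positive, and $|X|\ge\sqrt\Theta$ is amplified by at least $\exp\int(\Gamma/\sqrt\alpha-c_0)\,dt$.

Finally, (8) gives $b>0$ and $b-b_c=4h_m/(9h^2)>0$. ∎

Parts (ii) and (iii) show that the threshold separates bounded evolution from rapid growth. It is therefore more than a feature of the variables chosen in (21).

**Comparison with the Unextended Theory:** For BADE and NBADE, $h_A>0$ at all times. With $b=0$, as in (3), we have $\mu=-2h_A/(3h)<0$ for every $k$. The scalar is then a ghost at every epoch for any nonzero $\alpha$, whatever the constants $C_1$ and $C_2$.

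The new operator also repairs the action (3) directly, without a separate $\alpha$ term. Take $C_1=0$ or $C_2=0$, with $c_1/c_2<0$. Then (10) gives

$$
0<\alpha(\theta)=-\frac{c_1f_\theta}{2c_2\theta}<\frac23\left|\frac{c_1}{c_2}\right| .
$$

For $|c_1/c_2|\le3/2$, Eq. (20) and part (i) apply, so adding (8) makes every wavenumber ghost-free at every epoch. We return to constant $\alpha$ below.

**Square of the Speed of Sound:** For $b>0$ and large $k$, $\mu/s\to2/3$ and

$$
V\simeq\frac{a^3}{2}\left[\kappa^2\sum_Ih_Iv_I^2+\tfrac23\kappa^4\chi^2\right].
$$

The mixing between $\chi$ and the fluids is of lower order in $k$. The squared propagation speeds are therefore the fluid values $c_I^2$ and

$$
c_S^2=\frac{2-\alpha}{3\alpha}>0 . \tag{22}
$$

There is no gradient instability. The speed (22) is the same for every history and remains regular at a phantom crossing. It exceeds unity for $\alpha<1/2$, as is common in preferred-frame theories.

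**Tensor and Vector Modes:** For tensor modes write $\gamma_{ij}=a^2(e^\tau)_{ij}$ with $\tau$ traceless. Then $\sqrt\gamma=a^3$ and $\theta=3H$ exactly, so the aether terms do not depend on $\tau$. The speed and damping of gravitational waves are those of general relativity on the same background.

An unrestricted aether also has transverse modes $A_i$. Use a gauge with unit lapse and flat slices. At first order $\delta\theta=0$ and $D_i\theta=\dot\theta A_i$. Integration by parts turns the $f$ term into $-A^0\,df_\theta/dt=2h_AA^0$, where $A^0=1+A_i^2/(2a^2)$. The shift does not enter, and

$$
\mathcal L_{\rm vec}=\frac a2\left[\alpha\left(\dot A_i^2-\kappa^2A_i^2\right)-\frac{9h^2}{4}(b-b_c)A_i^2\right]. \tag{23}
$$

The same threshold $b_c$ thus decides whether these modes are tachyonic.

From now on, primes denote conformal-time derivatives. For the choice (8), the vector energy is proportional to $\alpha(A_i'^2+k^2A_i^2)+a^2h_mA_i^2$. It never increases, because $a^2h_m$ decreases. Fluid vorticity evolves as in general relativity.

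**Boundedness for All Future Time:** Now let matter be dust, with $\rho_m=\rho_0/a^3$. Write $u$ and $v$ for its velocity variables and $\delta_m=\Pi/\rho_0$ for its comoving density contrast. Define

$$
j=\left(\alpha n^2+\rho_mv^2+\tfrac23\kappa^2\chi^2\right)^{1/2},\qquad Y=|\Phi|+H|u|+\tfrac12j .
$$

The dimensionless quantity $Y$ is a norm on the four-dimensional scalar phase space.

**Theorem 3.** *Consider a dust history extending over $[t_1,\infty)$ with $\eta_*=\int_{t_1}^\infty dt/a<\infty$, and choose $f$ and $b$ by (7) and (8). Every scalar perturbation satisfies*

$$
\sup_{t\ge t_1}\left[Y(t)+\frac{|\delta_m(t)|}{1+k^2\eta_*^2}\right]\lesssim Y(t_1). \tag{24}
$$

*For each $k$, $\Phi=O(1/a)$ and $\delta_m$ has a finite limit as $t\to\infty$.*

By the Lemma, this applies to the dust reconstructions (11) and (12), for every $C>0$ and every stated $\Delta$. The weight of $\delta_m$ in (24) is the one imposed by the Poisson equation.

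*Proof.* The choice (8) gives $\mu=2s/3$ and $s=(2\kappa^2+3\rho_m)/(3h)$ at every $k$. Put

$$
r=\frac{\rho_0}{a},\qquad \sigma=\frac rs=\frac{3a^2hr}{2k^2+3r},\qquad w=u-\frac\alpha2v .
$$

For dust, $u'=a\Phi$ and $v'=an$. Hence $\pi_\chi=-\alpha k^2v'$ and $\delta_m=-2k^2w'/\rho_0$. With $\chi=u-v$, Eqs. (18) and (19) become

$$
2u''=\sigma u+\tfrac23k^2\chi,\qquad
\alpha v''=-rv+\tfrac23k^2\chi,\qquad
2w''=\sigma u+rv . \tag{25}
$$

We will use

$$
r'<0,\qquad 0<\sigma\le a^2h,\qquad \int\sigma\,d\eta\le\frac{3\rho_0}{2k^2}\int_{t_1}^\infty h\,dt\le\frac{3\rho_0H(t_1)}{k^2}. \tag{26}
$$

Set $J=aj$, so that $J^2=\alpha v'^2+rv^2+\frac23k^2\chi^2$. Equation (25) gives

$$
(J^2)'=r'v^2+\tfrac43k^2\chi u' . \tag{27}
$$

The differential inequalities below hold almost everywhere.

*Step 1: $k\eta_*\le1$.* Since $k|\chi|\le\sqrt{3/2}\,J$, Eqs. (25)–(27) imply

$$
\frac{dj}{dt}\le\frac{2\kappa}{\sqrt6}|\Phi|,\qquad
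\frac{d|\Phi|}{dt}\le-H|\Phi|+|\dot H||u|+\frac{\kappa j}{\sqrt6},\qquad
\frac{d(H|u|)}{dt}\le H|\Phi|-|\dot H||u| .
$$

The terms containing $H$ and $\dot H$ cancel in the sum, leaving $\dot Y\le\kappa Y$. Therefore $Y\le e^{k\eta_*}Y(t_1)$.

For the density, (15) and (19) give

$$
\frac{d}{dt}\left[\delta_m-3(\Phi+Hu)\right]=-\kappa^2u . \tag{28}
$$

Because $a$ increases, $(t-t_1)/a(t)\le\eta_*$. Hence

$$
\frac{|u|}{a}\le\frac{|u(t_1)|}{a(t_1)}+\eta_*\sup|\Phi|\lesssim Y(t_1).
$$

It follows that $\int\kappa^2|u|\,dt=k^2\int(|u|/a)\,d\eta\lesssim Y(t_1)$. The Poisson equation gives $|\delta_m(t_1)|\lesssim k^2Y(t_1)$. Integrating (28) now proves (24) in this range.

*Step 2: $k\eta_*\ge1$.* Define

$$
\mathcal E^2=J^2-2u'^2+8w'^2 .
$$

From $u'=w'+\alpha v'/2$ and $\alpha\le1$ we obtain $2u'^2\le6w'^2+\frac34J^2$. Thus $\mathcal E^2\ge\frac14J^2+2w'^2$, which gives

$$
J\le2\mathcal E,\qquad |w'|\le\mathcal E,\qquad |u'|\le2\mathcal E .
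$$

By (25) and (27), the terms proportional to $k^2$ cancel in the derivative:

$$
(\mathcal E^2)'=r'v^2-2\sigma uu'+8w'(\sigma u+rv)\le12\sigma|u|\mathcal E+16\sqrt r\,\mathcal E^2 .
$$

For $Z=\mathcal E+|u|/\eta_*$, this implies $Z'\le(6\eta_*\sigma+8\sqrt r+2/\eta_*)Z$. Using (26),

$$
Z(t)\le Z(t_1)\exp\left[\frac{18\eta_*\rho_0H(t_1)}{k^2}+8\eta_*\sqrt{r(t_1)}+2\right]. \tag{29}
$$

The exponent is uniformly bounded for $k\eta_*\ge1$. The definitions give $Z(t_1)\lesssim Y(t_1)$, $Y\lesssim Z$ and $|\delta_m|\lesssim k^2Z$. This proves (24).

*Step 3: limits.* Estimate (29) holds for every fixed $k>0$. Hence $u'$ is bounded and $\Phi=u'/a=O(1/a)$. Also $2w''=\sigma u+rv$ is integrable in $\eta$, so $w'$ and $\delta_m$ converge. ∎

**Growth of Structure:** Since $v=2(w-\chi)/(2-\alpha)$, the last equation of (25) reads

$$
w''-\frac{r\,w}{2-\alpha}=\frac{\sigma u}{2}-\frac{r\chi}{2-\alpha}.
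$$

For $k\eta_*\ge1$, Eqs. (26) and (29) bound the $L^1(d\eta)$ norm of the right side by a constant times $Y(t_1)/k$.

Let $w_0$ solve the homogeneous equation with the same initial data, and put $\delta_0=-2k^2w_0'/\rho_0$. Differentiating that equation, and applying Grönwall's inequality to $w-w_0$ on the finite conformal interval, gives

$$
\ddot\delta_0+2H\dot\delta_0=4\pi G_N\rho_m\delta_0,\qquad
\sup_{t\ge t_1}|\delta_m-\delta_0|\lesssim k\,Y(t_1). \tag{30}
$$

The error is smaller by one power of $k$ than the natural size $k^2Y(t_1)$ of $\delta_m$. Small-scale structure therefore follows the standard growth equation, with constant $G_N$ and no gravitational slip.

**EoS Parameter and Observational Limits:** The exact histories have

$$
\omega_{DE}=-1+\frac{2-\Delta}{3a^\nu HL}>-1 .
$$

Neither model enters the future phantom regime suggested in [10].

For BADE there is a stronger restriction. Let $\Omega_{m0}$ be the present matter fraction, with $a=1$ today. Because $\rho_A$ decreases, $H^2\ge H_0^2(\Omega_{m0}a^{-3}+1-\Omega_{m0})$ for $a\le1$. Hence

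$$
H_0T_0\le\frac{2\operatorname{artanh}\sqrt{1-\Omega_{m0}}}{3\sqrt{1-\Omega_{m0}}}.
$$

For $\Omega_{m0}\ge0.25$ the right side is below $1.014$. Every $\Delta\le1$ then gives $\omega_{DE0}>-0.672$ and $q_0>-0.26$. The values $\omega_{DE0}\approx-0.87$ and $q_0\approx-0.50$ reported in [10] for $\Omega_{m0}\approx0.3$ therefore cannot belong to an exact BADE history. Observational fits should use (9) directly, together with (30).

## 7. Conclusions

Adding $b(\theta)D_\mu\theta D^\mu\theta$ to Einstein-Aether gravity gives an exact, ghost-free and gradient-stable realization of every flat history with decreasing Hubble rate, with luminal gravitational waves. The same threshold $b_c$ governs the scalar and vector sectors, and $b=-2/(9\dot H)$ always lies above it.

For BADE and NBADE, Eqs. (11) and (12) replace the power-law, partially stable reconstructions of [10]. They are free of ghost and gradient instabilities at every epoch. With dust, their linear perturbations remain bounded for all future time, uniformly in $k$ and $\alpha$.

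These results are classical and linear, and the infinite-time scalar bound is proved for dust only. The functions $f$ and $b$ are fixed only on the range of $\theta$ traversed by the history, and the cosmological size of $b$ is an input. For a hypersurface-orthogonal aether, the action contains only first time derivatives in the preferred foliation. For an unrestricted aether, the new operator can produce higher time derivatives on twisting backgrounds, which we have not analysed. Nonlinear well-posedness, radiative stability, post-Newtonian limits and a fit of the exact histories to data remain open.
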